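\documentclass[11pt,fleqn]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\tail}{\mathrm{tail}}

\title{Batch Sparse Recovery in Two Rounds,\\ with a Matching Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In batch sparse recovery, signals $A_1,\ldots,A_m\in\R^n$ are accessed through linear measurements of one signal at a time. The task is to find $A'_1,\ldots,A'_m$ with
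\[
 \sum_{j\in[m]}\norm{A_j-A'_j}_p^p\le(1+\eps)\min\sum_{j\in[m]}\norm{A_j-A^*_j}_p^p,
\]
where the minimum is over sequences with at most $km$ nonzero entries in total. For $p=1$, Andoni, Kamma, Krauthgamer and Price achieved this with $\tilde O(\eps^{-3/2}km)$ measurements in $O(\log m)$ adaptive rounds. They conjectured that $\tilde O(km)$ measurements require $\Omega(\log m)$ rounds.

We show that two rounds suffice. For every $p\in[1,2]$ and $m\le n^{O(1)}$, our scheme makes $O(\eps^{-p/2}km\log(en/k)+m\log m\log n)$ measurements. We also prove that every two-round scheme must pay the first term, provided that $m$ and $n/k$ are not too small. For $m=1$ the same arguments show that non-adaptive $(1+\eps)$-approximate $\ell_1/\ell_1$ recovery takes $\Theta(\eps^{-1/2}k\log(n/k))$ measurements when $n/k\ge\mathrm{poly}(1/\eps)$. This improves both the upper and the lower bound of Price and Woodruff.
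\end{abstract}

\section{Introduction}

A \emph{stable sparse recovery} scheme observes a few linear measurements $Sx$ of an unknown vector $x\in\R^n$, and must approximate $x$ nearly as well as the best $k$-sparse vector does. We work in the \emph{for each} model. Here the sensing matrix $S$ is random, and for every fixed $x$ the output $x'$ should, with good probability, satisfy the $\ell_p/\ell_p$ guarantee
\begin{equation}\label{eq:single}
 \norm{x-x'}_p^p\le(1+\eps)\min_{k\text{-sparse }x^*}\norm{x-x^*}_p^p .
\end{equation}
The output itself need not be sparse.

\paragraph{Average Sparsity and Batch Recovery.}
Andoni, Kamma, Krauthgamer and Price~\cite{AKKP18} asked what happens when the data is divided among $m$ servers, or processor cores, and a measurement can involve only one of them. A sparsity bound is known for the data as a whole, but the large entries may be divided very unevenly. We write the data as a matrix $A=(A_1,\ldots,A_m)\in\R^{n\times m}$, and take all matrix norms entrywise.

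\begin{definition}[\cite{AKKP18}]\label{def:batch}
A \emph{batch recovery} scheme with parameters $k\in[n]$, $p$ and $\eps$ makes linear measurements of individual columns of $A$ and outputs a matrix $A'$. It \emph{succeeds} if
\[
 \norm{A-A'}_p^p\le(1+\eps)\,\omega,\qquad\text{where}\quad \omega=\min_{(km)\text{-sparse }A^*}\norm{A-A^*}_p^p .
\]
\end{definition}

In each \emph{round}, the scheme chooses a sensing matrix for every column, based on its random seed and on the answers from earlier rounds. Its cost is the total number of rows of these matrices, in the worst case over inputs and seeds.

For $p=1$, the main theorem of~\cite{AKKP18} gives a scheme with $O(\log m)$ rounds and
\begin{equation}\label{eq:old}
 O\big(\eps^{-3/2}km\,\log n\,\log(m/\eps)\log^3(1/\eps)\big)
\end{equation}
measurements. That paper also shows that one round is not enough. Its argument, which hides a Gaussian vector in a random column, gives a lower bound of $\Omega(m\min\{n,km\})$. The number of rounds was left open, with the conjecture that $\Omega(\log m)$ are needed for $\tilde O(km)$ measurements. Two rounds were known to suffice when $\omega=0$. We are not aware of any later improvement.

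\subsection{Main Result}

We refute the conjecture, and at the same time reduce the number of measurements. Throughout, $p\in[1,2]$ and $\eps\in(0,1]$, and all implied constants are absolute.

\begin{theorem}\label{th:main}
For every $\delta\in(0,1/2)$ there is a two-round batch recovery scheme that succeeds on every input with probability at least $1-\delta-e^{-5km}$. It makes $O(m\log m\log(m/\delta))$ measurements in the first round, and
\[
 O\Big(\eps^{-p/2}\,m\,\big(k\log(en/k)+\log(m/\delta)\big)\Big)
\]
measurements in the second.
\end{theorem}

In the usual regime $m/\delta\le n^{O(1)}$, the total for $p=1$ is
\[
 O\big(\eps^{-1/2}km\log(en/k)+m\log m\log n\big).
\]
The first term dominates once $\eps^{-1/2}k\ge\log m$. It is smaller than~\eqref{eq:old} by a factor $\Omega(\eps^{-1}\log(m/\eps)\log^3(1/\eps))$. The term $e^{-5km}$ in the failure probability matters only if $km<\ln(1/\delta)$. It can be removed by using $\eps^{-1}$ in place of $\eps^{-p/2}$ (Remark~\ref{rem:small}), which in this regime still stays within~\eqref{eq:old}.

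\paragraph{Batch Recovery and Optimality.}
Our second result shows that the leading term is the right one for two rounds, including its logarithm.

\begin{theorem}\label{th:lower}
There is a constant $C$ such that the following holds whenever $n/k\ge(2/\eps)^C$ and $m\ge C\eps^{-1-p/2}\ln(n/k)$. A two-round batch recovery scheme that succeeds on every input with probability at least $1/2$ makes $\Omega(\eps^{-p/2}km\log(n/k))$ measurements.
\end{theorem}

If in addition $m\le n^{O(1)}$ and $\eps^{-p/2}k\ge\log m$, the two theorems determine the two-round complexity up to a constant factor. For $m=1$, the first round in Theorem~\ref{th:main} is empty. The core of our lower bound also applies to a single vector, so we obtain a tight bound for ordinary sparse recovery.

\begin{theorem}\label{th:single}
There is a non-adaptive scheme with $O(\eps^{-p/2}k\log(en/k))$ measurements that achieves~\eqref{eq:single} with probability at least $9/10$. Conversely, there is a constant $C$ such that for $n/k\ge(2/\eps)^C$, every non-adaptive scheme achieving~\eqref{eq:single} with probability at least $1/2$ makes $\Omega(\eps^{-p/2}k\log(n/k))$ measurements.
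\end{theorem}

\subsection{Related Work}

\paragraph{Stable Sparse Recovery.}
For constant approximation factors, the non-adaptive complexity is $\Theta(k\log(n/k))$~\cite{CRT06,DIPW10}. The case $p=2$ of Theorem~\ref{th:single} is also known~\cite{GLPS12,PW11}. For $p=1$, Price and Woodruff~\cite{PW11} proved the bounds
\[
 O\big(\eps^{-1/2}k\log n\log^3(1/\eps)\big)\qquad\text{and}\qquad\Omega\big(\eps^{-1/2}k/\log^2(k/\eps)\big),
\]
the first with failure probability $e^{-\Omega(k/\sqrt\eps)}+n^{-\Omega(1)}$. They later proved a lower bound of $\Omega(\eps^{-1/2}k/\log(k/\eps))$ that also holds for adaptive schemes~\cite{PW13}. A batch scheme is an adaptive scheme for a vector in $\R^{nm}$, so more rounds cannot improve our exponent of $\eps$. Nakos, Shi, Woodruff and Zhang~\cite{NSWZ18} determined the dependence $\eps^{-p/2}$ for $0<p<2$, again up to polylogarithmic factors. With many rounds, the factor $\log n$ can be lowered to $\log\log n$~\cite{IPW11,NSWZ18}, and Kamath and Price~\cite{KP19} study the tradeoff for constantly many rounds. Theorem~\ref{th:lower} shows that two rounds give no such saving for a large batch.

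\paragraph{Sources of the Techniques.}
Our first round uses the tail estimator of Nakos and Song~\cite{NS19}. They also suggested running it at all dyadic scales in order to choose the sparsity for a second stage. We add a rule that divides a fixed budget among the columns, and an entrywise analysis. Paying for errors on the largest entries by recovering a random sample of smaller ones is an idea of~\cite{PW11}. We replace the logarithmically many subsamples used there by one random rescaling, in the spirit of precision sampling~\cite{AKO11}.

In the lower bound, the proportions of the hard instance are those of~\cite{PW11}, and the use of noise at many scales goes back to~\cite{DIPW10}. The new ingredient is an information inequality for gamma-distributed noise (Lemma~\ref{l:gamma}). It takes over the role that Gaussian channel capacity plays for $p=2$.

\section{Preliminaries}

For a vector $z$ and an index set $B$, we write $z_B$ for the restriction of $z$ to $B$, padded with zeros when needed. The vector $z_{-q}$ is obtained by zeroing the $q$ entries of largest magnitude. For a vector or matrix $z$, define
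\[
 F_\tau(z)=\sum_i\min\{1,z_i^2/\tau^2\}\quad(\tau>0),\qquad F_0(z)=\norm z_0 .
\]
This is a continuous, non-increasing function of $\tau\in[0,\infty)$ that tends to $0$. It is additive over columns, and it measures the sparsity of $z$ at noise level $\tau$.

\begin{claim}\label{c:tail}
If $F_\tau(z)\le q$ for an integer $q$, then $\norm{z_{-q}}_2^2\le q\tau^2$.
\end{claim}
\begin{proof}
At most $q$ entries exceed $\tau$ in magnitude, and the squares of the others sum to at most $\tau^2F_\tau(z)$.
\end{proof}

\begin{definition}\label{def:est}
We call $\hat z$ a \emph{$(k,\tau)$-estimate} of $z$ if there is a set $B$ of at most $k$ indices such that
\[
 \norm{(\hat z-z)_B}_2^2\le k\tau^2\qquad\text{and}\qquad|\hat z_i-z_i|\le\min\{|z_i|,\tau/2\}\quad\text{for all }i\notin B .
\]
\end{definition}

A matrix whose $m$ columns are $(k,\tau)$-estimates of the columns of $Z$ is a $(km,\tau)$-estimate of $Z$. We use one known recovery result.

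\begin{theorem}[\cite{CDD09}]\label{th:l2}
There is a constant $C_0\ge1$ such that for all $q\in[n]$ and $\gamma\in(0,1/2)$, a Gaussian matrix $\Phi$ with $O(q\log(en/q)+\log(1/\gamma))$ rows has the following property. For every $z\in\R^n$, one can compute from $\Phi z$ a vector $\tilde z$ that satisfies $\norm{z-\tilde z}_2\le C_0\norm{z_{-q}}_2$ with probability at least $1-\gamma$.
\end{theorem}

Indeed, with probability $1-\gamma$ the normalized matrix $\Phi$ preserves, within a factor $2$, the norms of $z_{-q}$ and of all $2q$-sparse vectors. The $q$-sparse minimizer of $\norm{\Phi(z-\tilde z)}_2$ then works with $C_0=9$. Orthogonal matching pursuit~\cite{Z11} achieves another constant in polynomial time, and with that decoder our schemes use polynomially many arithmetic operations.

The lower bounds use standard properties of differential entropy $h$, mutual information $I$ and Kullback--Leibler divergence, all in nats; see~\cite{PolW25}. Besides data processing and additivity over products, we need two facts. First, $\KL(Q\|P)$ is jointly lower semicontinuous under weak convergence. Second, for every event $\mathcal E$ and $\lambda>0$, the Donsker--Varadhan inequality applied to $\lambda\mathbf 1_{\mathcal E}$ gives
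\begin{equation}\label{eq:dv}
 \lambda\,Q(\mathcal E)\le\KL(Q\|P)+\ln\big(1+e^\lambda P(\mathcal E)\big)\le\KL(Q\|P)+e^\lambda P(\mathcal E).
\end{equation}
All schemes and estimators are assumed to be Borel measurable.

\section{Entrywise Batch Reconstruction}\label{sec:entry}

We first give a two-round scheme that estimates all columns down to a common noise level $\tau$. The scheme is not told $\tau$. Section~\ref{sec:eps} derives Theorem~\ref{th:main} from a single call to it.

\begin{theorem}\label{th:entry}
Let $k\in[n]$, let $s\ge k$ be an integer, and let $\delta\in(0,1/2)$. There is a two-round scheme such that, for every $Z\in\R^{n\times m}$ and $\tau\ge0$ with $F_\tau(Z)\le sm$, its output is a $(km,\tau)$-estimate of $Z$ with probability at least $1-\delta$. The two rounds use $O(m\log m\log(m/\delta))$ and $O\big(\frac sk\,m\,(k\log(en/k)+\log(m/\delta))\big)$ measurements, respectively.
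\end{theorem}

Column $j$ should receive a budget of about $s+F_\tau(Z_j)$. The first round estimates this quantity for all values of $\tau$ at once, so that the level can be chosen afterwards.

A \emph{$q$-probe} of a vector $z$ is the measurement $Y=\sum_ib_ig_iz_i$, where $b_i\sim\mathrm{Bernoulli}(1/q)$ and $g_i\sim N(0,1)$ are all independent. Let $q_{\max}=2^{\lceil\log_2m\rceil}s$ and $\mathcal Q=\{s,2s,4s,\ldots,q_{\max}\}$. Let $r=\Theta(\log(m/\delta))$ be a sufficiently large odd integer. The scheme is Algorithm~\ref{alg:entry}.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\FORALL{$j\in[m]$ and $q\in\mathcal Q\setminus\{q_{\max}\}$}
\STATE let $M_{j,q}$ be the median magnitude of $r$ independent $q$-probes of $Z_j$. \COMMENT{round 1}
\ENDFOR
\STATE let $M_{j,q_{\max}}\leftarrow0$ for all $j$, and define $q_j(\sigma)=\min\{q\in\mathcal Q:M_{j,q}\le\sigma\}$ for $\sigma\ge0$.
\STATE let $\hat\sigma$ be the least $\sigma\ge0$ with $\sum_jq_j(\sigma)\le9sm$.
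\FORALL{$j\in[m]$}
\STATE compute $\hat Z_j$ by Lemma~\ref{l:column}, with $q=100q_j(\hat\sigma)$ and $\gamma=\delta/(2m)$. \COMMENT{round 2}
\ENDFOR
\RETURN $\hat Z$.
\end{algorithmic}
\caption{Entrywise Batch Reconstruction}\label{alg:entry}
\end{algorithm}

Each $q_j(\cdot)$ is a non-increasing, right-continuous step function that eventually equals $s$. Hence $\hat\sigma$ exists, and it is one of the numbers $M_{j,q}$.

\subsection{Controlling the Budgets and the Error}

\begin{claim}\label{c:probe}
Let $Y$ be a $q$-probe of $z$, and let $\tau\ge0$. If $F_\tau(z)\le q/4$, then $\Pr[|Y|>\tau]\le1/4$. If $F_\tau(z)\ge100q$, then $\Pr[|Y|\le\tau]\le1/4$.
\end{claim}
\begin{proof}
The probability that some index with $|z_i|>\tau$ has $b_i=1$ is at most $|\{i:|z_i|>\tau\}|/q$. The other indices contribute a centered variable of variance $\frac1q\sum_{|z_i|\le\tau}z_i^2$, which vanishes if $\tau=0$. Chebyshev's inequality therefore gives $\Pr[|Y|>\tau]\le F_\tau(z)/q$.

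For the second statement, let $V=F_\tau((b_iz_i)_i)$. This is a sum of independent $[0,1]$-valued variables with $\E V\ge100$, so $\Pr[V<50]\le4/\E V\le0.04$. Given $b$ with $V\ge50$, the variable $Y$ is Gaussian, and its variance is positive and at least $50\tau^2$. It then lies in $[-\tau,\tau]$ with probability at most $\sqrt{2/(50\pi)}<0.12$.
\end{proof}

\begin{lemma}\label{l:budget}
If $F_\tau(Z)\le sm$, then with probability at least $1-\delta/2$ we have $F_\tau(Z_j)\le100q_j(\hat\sigma)$ for all $j$.
\end{lemma}
\begin{proof}
At most $m^2$ pairs $(j,q)$ have $q<q_{\max}$. By Claim~\ref{c:probe}, Hoeffding's inequality and a union bound, with probability at least $1-\delta/2$ all of them satisfy
\[
 M_{j,q}>\tau\ \Longrightarrow\ F_\tau(Z_j)>q/4,\qquad\quad M_{j,q}\le\tau\ \Longrightarrow\ F_\tau(Z_j)<100q .
\]
The second implication also holds for $q=q_{\max}$, because $F_\tau(Z_j)\le sm\le q_{\max}$. Thus $F_\tau(Z_j)\le100q_j(\tau)$ for all $j$.

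If $q_j(\tau)>s$, the first implication at $q=q_j(\tau)/2$ gives $q_j(\tau)<8F_\tau(Z_j)$. Hence $\sum_jq_j(\tau)\le sm+8F_\tau(Z)\le9sm$. It follows that $\hat\sigma\le\tau$, and so $q_j(\hat\sigma)\ge q_j(\tau)$ for all $j$.
\end{proof}

In the second round we remove the bias of an $\ell_2/\ell_2$ estimate and apply soft thresholding. Both steps are standard in statistics~\cite{JM14,DJ94}. Allowing $k$ exceptional entries is what yields $\log(en/k)$ in place of $\log n$.

\begin{lemma}\label{l:column}
Let $k\in[n]$, let $q\ge k$ be an integer, and let $\gamma\in(0,1/2)$. There is a non-adaptive scheme with $O\big(\frac qk(k\log(en/k)+\log(1/\gamma))\big)$ measurements such that, for every $z\in\R^n$ and $\tau\ge0$ with $F_\tau(z)\le q$, its output is a $(k,\tau)$-estimate of $z$ with probability at least $1-\gamma$.
\end{lemma}
\begin{proof}
If $q\ge n$, read all of $z$. Otherwise measure $\Phi z$ and $\Psi z$. Here $\Phi$ comes from Theorem~\ref{th:l2} with failure probability $\gamma/2$, and $\Psi$ is an independent $t\times n$ standard Gaussian matrix. Compute $\tilde z$ from $\Phi z$ and put $v=z-\tilde z$. By Claim~\ref{c:tail}, with probability at least $1-\gamma/2$ we have $\norm v_2\le C_0\sqrt q\,\tau$. Fix such a $\Phi$.

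The decoder knows $\Psi v=\Psi z-\Psi\tilde z$. It computes
\[
 z^\circ=\tilde z+\frac1t\Psi^{\mathsf T}\Psi v,\qquad\rho=\frac{\norm{\Psi v}_2}{\sqrt t},\qquad\lambda=\frac{\rho}{8C_0\sqrt q},
\]
and outputs $\hat z_i=\mathrm{sign}(z^\circ_i)\max\{|z_i^\circ|-\lambda,0\}$. If $v=0$ this is exact, so assume $v\ne0$.

Let $d=z^\circ-z=(\frac1t\Psi^{\mathsf T}\Psi-I)v$ and $\alpha=\sqrt{k/q}/(32C_0)$. For a fixed unit vector $u$, the number $\langle u,d\rangle$ is an average of $t$ independent centered variables with subexponential norm $O(\norm v_2)$. By Bernstein's inequality,
\[
 \Pr\big[|\langle u,d\rangle|>\alpha\norm v_2\big]\le2e^{-\Omega(\alpha^2t)} .
\]
Apply this to $u=v/\norm v_2$, and to a $\frac12$-net of the unit sphere of every $k$-dimensional coordinate subspace. These are at most $1+(5en/k)^k$ vectors. For a suitable $t=O\big(\frac qk(k\log(en/k)+\log(1/\gamma))\big)$, all the bounds $|\langle u,d\rangle|\le\alpha\norm v_2$ hold with probability at least $1-\gamma/2$. The first of them says that $|\rho^2-\norm v_2^2|\le\alpha\norm v_2^2$, so $\frac12\norm v_2\le\rho\le2\norm v_2$. Together they give
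\[
 \lambda\le\tau/4,\qquad\text{and}\qquad\norm{d_U}_2\le2\alpha\norm v_2\le\sqrt k\,\lambda\quad\text{whenever }|U|\le k .
\]

In particular, $B=\{i:|d_i|>\lambda\}$ has fewer than $k$ elements. For $i\in B$ we have $|\hat z_i-z_i|\le|d_i|+\lambda\le2|d_i|$, so $\norm{(\hat z-z)_B}_2\le2\sqrt k\lambda\le\sqrt k\tau$. For $i\notin B$, the number $\hat z_i$ lies between $0$ and $z_i$, and is within $2\lambda\le\tau/2$ of $z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entry}]
The first round makes $mr\lceil\log_2m\rceil$ measurements. The parameters $q$ used in the second round always sum to at most $900sm$, which gives the second count. The second round uses fresh randomness. By Lemmas~\ref{l:budget} and~\ref{l:column}, with probability at least $1-\delta$ every $\hat Z_j$ is a $(k,\tau)$-estimate of $Z_j$.
\end{proof}

\section{$(1+\eps)$-Approximation in Two Rounds}\label{sec:eps}

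We now prove Theorem~\ref{th:main}. In this section $K=km$ and $\eta=\sqrt\eps$, and the index $i$ ranges over the $nm$ positions of a matrix.

\subsection{High Level Description}

Compared with the best $K$-sparse approximation, a $(K,\tau)$-estimate loses $O(K\tau^p)$. With a budget of order $K\eta^{-p}$ this loss may exceed $\eps\omega$. We will see that it can do so only if many entries outside the largest $K$ have magnitude at least $\eta\tau$. Recovering a few of those entries pays for the loss. To make them visible, we multiply the entries of $A$ by random weights.

\paragraph{Constructing the Weights.}
Let $W$ take values in $[1,1/\eta]$, with
\begin{equation}\label{eq:W}
 \Pr[W\ge u]=\eta^pu^{p-2}\qquad(1<u\le1/\eta),
\end{equation}
and with the remaining mass $1-\eta^p$ at $1$. This is a valid distribution because $p\le2$. The weights increase the expected squared noise by only a constant factor, since
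\begin{equation}\label{eq:W2}
 \E W^2=1+\int_1^{1/\eta}2\eta^pu^{p-1}\,du\le1+2/p\le3 .
\end{equation}

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\STATE draw independent weights $W_i$ from~\eqref{eq:W}, and let $Z_i\leftarrow W_iA_i$. \COMMENT{implicitly}
\STATE run Algorithm~\ref{alg:entry} on $Z$ with $s=\lceil312k\eta^{-p}\rceil$ to obtain $\hat Z$.
\RETURN $A'$, where $A'_i=\hat Z_i/W_i$.
\end{algorithmic}
\caption{Two-Round Batch Reconstruction}\label{alg:main}
\end{algorithm}

A measurement of a column of $Z$ is a measurement of the same column of $A$. Hence Algorithm~\ref{alg:main} uses two rounds and the number of measurements stated in Theorem~\ref{th:main}.

\subsection{Controlling the Noise}

Let $T=52K\eta^{-p}$, and let $\tau$ be the least nonnegative number with $F_\tau(A)\le T$. This number depends only on the input.

\begin{claim}\label{c:good}
With probability at least $1-\delta-e^{-52K}$, the matrix $\hat Z$ is a $(K,\tau)$-estimate of $Z$.
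\end{claim}
\begin{proof}
The variable $F_\tau(Z)$ is a sum of independent $[0,1]$-valued terms. By~\eqref{eq:W2} its mean is at most $3F_\tau(A)\le3T$. A Chernoff bound gives $F_\tau(Z)\le6T\le sm$, except with probability $e^{-T}$. Now condition on the weights and apply Theorem~\ref{th:entry}.
\end{proof}

If $\tau=0$, such an estimate is exact and we are done. So assume $\tau>0$. Put $y_i=\min\{1,|A_i|/\tau\}$, and note that $\sum_iy_i^2=T$ by continuity. Let $H$ be the positions of the $K$ entries of largest magnitude, so that $\omega=\sum_{i\notin H}|A_i|^p$. Define
\[
 D=\{i\notin H:W_iy_i\ge1\},\qquad X=\sum_{i\in D}y_i^p .
\]

\begin{claim}\label{c:error}
If $\hat Z$ is a $(K,\tau)$-estimate of $Z$, then $\norm{A-A'}_p^p\le\omega+\frac12\tau^p(5K-X)$.
\end{claim}
\begin{proof}
Let $B$ be the set from Definition~\ref{def:est}. Since $W_i\ge1$, H\"older's inequality bounds the contribution of $B$ by $K^{1-p/2}(K\tau^2)^{p/2}=K\tau^p$. Outside $B$,
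\[
 |A_i-A_i'|\le\min\{|A_i|,\ \tau/(2W_i)\}.
\]
So $H\setminus B$ contributes at most $K\tau^p$, and every other position contributes at most $|A_i|^p$. If $i\in D\setminus B$, then $|A_i|\ge\tau/W_i$, and therefore
\[
 |A_i-A'_i|^p\le(|A_i|/2)^p\le|A_i|^p-\tfrac12\tau^py_i^p .
\]
Since $\sum_{i\in D\setminus B}y_i^p\ge X-K$, the total is at most $2K\tau^p+\omega-\frac12\tau^p(X-K)$.
\end{proof}

\begin{claim}\label{c:gain}
If $3K\tau^p>\eps\omega$, then $X\ge24K$ with probability at least $1-e^{-6K}$.
\end{claim}
\begin{proof}
The hypothesis gives $\sum_{i\notin H}y_i^p\le\omega/\tau^p<3K\eta^{-2}$. Hence
\[
 \sum_{i\notin H,\ y_i<\eta}y_i^2\le\eta^{2-p}\sum_{i\notin H}y_i^p\le3K\eta^{-p}.
\]
The positions in $H$ contribute at most $K\le K\eta^{-p}$ to $\sum_iy_i^2=52K\eta^{-p}$. For $y_i\ge\eta$, equation~\eqref{eq:W} gives $\Pr[W_iy_i\ge1]\ge\eta^py_i^{2-p}$. Consequently
\[
 \E X\ge\eta^p\sum_{i\notin H,\ y_i\ge\eta}y_i^2\ge48K .
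\]
As $X$ is a sum of independent $[0,1]$-valued terms, $\Pr[X<\frac12\E X]\le e^{-\E X/8}\le e^{-6K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $3K\tau^p\le\eps\omega$, Claims~\ref{c:good} and~\ref{c:error} bound the error by $(1+\eps)\omega$. Otherwise, together with Claim~\ref{c:gain}, they bound it by $\omega$. The failure probability is at most $\delta+e^{-52K}+e^{-6K}\le\delta+e^{-5K}$.
\end{proof}

Taking $m=1$ and $\delta=1/20$ proves the upper bound in Theorem~\ref{th:single}.

\begin{remark}\label{rem:small}
To obtain failure probability $\delta$ for every value of $km$, take $W_i=1$, $s=\lceil4k/\eps\rceil$ and $T=sm$. Theorem~\ref{th:entry} then applies directly to $Z=A$. If $\tau>0$, we have $4K/\eps\le\sum_iy_i^2\le K+\omega/\tau^p$, and so $3K\tau^p\le\eps\omega$. Claim~\ref{c:error} alone now gives the guarantee.
\end{remark}

\section{The Leading Term is Necessary}\label{sec:lower}

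We prove the lower bound for a single vector first. We then show that, in a large batch, the first round can be made almost useless.

Write $\Gam(\alpha)$ for the law with density $u^{\alpha-1}e^{-u}/\Gamma(\alpha)$ on $(0,\infty)$. Its mean and variance are $\alpha$, and its Laplace transform is $(1+\lambda)^{-\alpha}$. The parameters add when independent gamma variables are added. The form of the density also gives
\begin{equation}\label{eq:bias}
 \E_{u\sim\Gam(\alpha)}[uf(u)]=\alpha\,\E_{u\sim\Gam(\alpha+1)}[f(u)] .
\end{equation}

\subsection{Linear Measurements of Gamma Noise}

For small $\theta$, a vector of $N$ independent $\Gam(\theta)$ entries is nearly sparse, with about $N\theta$ entries of constant size. The next lemma says that it nevertheless hides a spike as well as Gaussian noise of the same variance does.

\begin{lemma}\label{l:gamma}
Let $S\in\R^{t\times N}$, let $\theta>0$, and let $w\in\R^N$ have independent $\Gam(\theta)$ entries. Let $P$ be the law of $Sw$. For an integer $r\ge1$, let $P_{i,r}$ be the law of $Sw$ when $w_i$ is instead drawn from $\Gam(\theta+r)$. Then
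\[
 \sum_{i=1}^N\KL(P_{i,r}\|P)\le r^2t/\theta .
\]
\end{lemma}
\begin{proof}
Deleting dependent rows does not change the divergences, so assume that $S$ has rank $t\ge1$. The entropy $h(Sw)$ is finite. It is bounded above because $Sw$ has finite second moments. It is bounded below by $\ln|\det S'|+t\,h(w_1)$, where $S'$ is any invertible $t\times t$ submatrix of $S$.

\emph{The case $r=1$.} Fix $c>1$. We use the classical self-decomposition of the gamma law; see~\cite{SvH04}. Let $v$ be independent of $w$ and have independent entries, each a sum of $\mathrm{Poisson}(\theta\ln c)$ independent jumps. A jump is the product of a $\Gam(1)$ variable and an independent variable with density $1/(u\ln c)$ on $[1,c]$. Then
\[
 \E e^{-\lambda v_i}=\exp\Big(-\theta\int_1^c\Big(1-\frac1{1+\lambda u}\Big)\frac{du}u\Big)=\Big(\frac{1+\lambda}{1+c\lambda}\Big)^{\theta},
\]
so $w+v$ has the same law as $cw$. For $Y=S(w+v)$ this gives
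\[
 I(v;Y)=h(cSw)-h(Sw)=t\ln c .
\]
The indicators $J_i=\mathbf 1[v_i\ne0]$ are independent and have mean $1-c^{-\theta}$. Writing $\mathcal L$ for the law of a variable, we get
\[
 t\ln c\ \ge\ \sum_iI(J_i;Y)\ \ge\ (1-c^{-\theta})\sum_i\KL\big(\mathcal L(Y\mid J_i=1)\,\big\|\,\mathcal L(Y)\big).
\]
Let $c$ decrease to $1$. Then $(1-c^{-\theta})/\ln c\to\theta$, and $\mathcal L(Y)\to P$ weakly. Given $J_i=1$, with probability tending to $1$ there is only one jump in all of $v$, and the law of that jump tends to $\Gam(1)$. Thus $\mathcal L(Y\mid J_i=1)\to P_{i,1}$ weakly. Lower semicontinuity yields $\sum_i\KL(P_{i,1}\|P)\le t/\theta$.

\emph{General $r$.} Define $P'$ and $P'_{i,1}$ in the same way, with $\theta/r$ in place of $\theta$. Their $r$-fold convolution powers are $P$ and $P_{i,r}$, respectively. Data processing and additivity give $\KL(P_{i,r}\|P)\le r\,\KL(P'_{i,1}\|P')$. By the first case, the right side sums over $i$ to at most $r\cdot t/(\theta/r)$.
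\end{proof}

\subsection{A Single Vector}

Let $a=\lceil\eps^{-1/2}\rceil$, so that $1\le\eps a^2\le4$. Given $\beta>0$, put
\[
 \theta=\beta a^{p+2}/400,
\]
and assume that $\beta,\theta\le1/2$. The hard distribution $\mathcal D_\beta$ has independent entries. Each position is a \emph{spike} with probability $\beta$. Its value is drawn from $\Gam(\theta+a)$ if it is a spike, and from $\Gam(\theta)$ otherwise. Let $\tail(x)$ be the sum of $x_i^p$ over the positions that are not spikes. For $u\ge0$,
\begin{equation}\label{eq:powers}
 u^p\le u+u^2\qquad\text{and}\qquad u^p\le a^p+a^{p-2}u^2 .
\end{equation}
So the mean of $x_i^p$ is at most $3\theta$ for a non-spike and at most $5a^p$ for a spike. Since $\beta a^p=400\theta/a^2$, we have $\E x_i^p=O(\theta)$.

We measure the progress of an estimate $\hat x$ by
\[
 G(x,\hat x)=\sum_i\max\{0,\ x_i^p-|x_i-\hat x_i|^p\}.
\]

\begin{lemma}\label{l:progress}
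Let $x\in\R^N$ be drawn from $\mathcal D_\beta$, let $S\in\R^{t\times N}$, and let $\Lambda\ge N\theta$. If $\hat x$ is a function of $Sx$ that always satisfies $\norm{\hat x}_p^p\le\Lambda$, then
\[
 \E\,G(x,\hat x)=O\Big(\frac t{\ln(1/\theta)}+\theta^{1/6}\Lambda\Big).
\]
\end{lemma}
\begin{proof}
Let $\zeta=\theta^{1/3}$, and let $\mathcal E_i$ be the event $|\hat x_i|>\zeta$. Then $\sum_i\Pr[\mathcal E_i]\le\Lambda\zeta^{-p}\le\Lambda\theta^{-2/3}$.

Outside $\mathcal E_i$, the $i$th term of $G$ is at most
\[
 px_i^{p-1}\min\{x_i,\zeta\}\le2\zeta^{1/2}x_i^{p-1/2}\le2\theta^{1/6}\big(x_i^{1/2}+x_i^p\big).
\]
The mean of $x_i^{1/2}$ is $\theta\,\Gamma(\theta+\frac12)/\Gamma(\theta+1)=O(\theta)$ for a non-spike, and $O(a^p)$ for a spike. So these terms contribute $O(\theta^{1/6}N\theta)$ in expectation.

It remains to bound $\sum_i\E[x_i^p\mathbf 1_{\mathcal E_i}]$. Let $Q_{i,r}$ be the law of $Sx$ when $x_i$ is drawn from $\Gam(\theta+r)$ and the other entries from $\mathcal D_\beta$. Put $\phi_i(r)=Q_{i,r}(\mathcal E_i)$. Since $\beta\le1/2$, we have $\phi_i(0)\le2\Pr[\mathcal E_i]$. The laws $Q_{i,r}$ and $Q_{i,0}$ are the convolutions of $P_{i,r}$ and $P$ with a common law, which accounts for the additional $\Gam(a)$ variables at the other spikes. Therefore $\KL(Q_{i,r}\|Q_{i,0})\le\KL(P_{i,r}\|P)$. Apply~\eqref{eq:dv} with $\lambda=\frac16\ln(1/\theta)$, and sum over $i$ using Lemma~\ref{l:gamma}. For every integer $r\ge1$ we obtain
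\begin{equation}\label{eq:phi}
 \sum_i\phi_i(r)\le\frac{r^2t+2\theta^{1/6}\Lambda}{\theta\lambda}.
\end{equation}

Use the first inequality of~\eqref{eq:powers} for non-spikes and the second for spikes, and then apply~\eqref{eq:bias}. Since $\theta(\theta+1)\le2\theta$ and $(\theta+a)(\theta+a+1)\le4a^2$,
\[
 \E[x_i^p\mathbf 1_{\mathcal E_i}]\le\theta\big(\phi_i(1)+2\phi_i(2)\big)+\frac{400\theta}{a^2}\big(\phi_i(a)+4\phi_i(a+2)\big).
\]
By~\eqref{eq:phi}, the sum over $i$ is $O((t+\theta^{1/6}\Lambda)/\lambda)$. As $\lambda\ge\frac16\ln2$, the lemma follows.
\end{proof}

A successful scheme, on the other hand, has to make substantial progress.

\begin{lemma}\label{l:typical}
There are constants $c_1>0$ and $C_1\ge1$ with the following property. Let $x\in\R^N$ be drawn from $\mathcal D_\beta$, where $\kappa=2\beta N$ is a positive integer. Put
\[
 \Delta=\kappa a^p/32,\qquad\Lambda=C_1N\theta=O(a^2\Delta).
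\]
There is an event $\mathcal T$ of probability at least $c_1$, determined by $x$ and its set of spikes, on which $x$ has at most $\kappa$ spikes and every $\hat x$ with $\norm{x-\hat x}_p^p\le(1+\eps)\tail(x)$ satisfies $G(x,\hat x)\ge\Delta$ and $\norm{\hat x}_p^p\le\Lambda$.
\end{lemma}
\begin{proof}
The number $\nu$ of spikes lies in $[\kappa/4,\kappa]$ with probability $\Omega(1)$. For $\kappa\ge16$ this follows from Chebyshev's inequality. For smaller $\kappa$, use $\Pr[\nu=\kappa]\ge(N\beta/\kappa)^\kappa(1-\beta)^N\ge(2e)^{-\kappa}$. Fix a set of spikes of such a size.

The sum of the spike values is a gamma variable with parameter at least $\nu a\ge1$. By the Paley--Zygmund inequality, it is at least $\nu a/2$ with probability at least $1/8$. In that case convexity gives
\[
 \norm x_p^p-\tail(x)\ge\nu(a/2)^p\ge2\Delta .
\]
Independently, with probability at least $1/2$ we have $\tail(x)\le6N\theta=6\kappa a^{p+2}/800$, which implies $\eps\,\tail(x)\le\Delta$. All these events hold together with probability $\Omega(1)$. Since $\E\norm x_p^p=O(N\theta)$, for large $C_1$ this remains true if we also require $\norm x_p^p\le\Lambda/4$. Let $\mathcal T$ be the resulting event.

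On $\mathcal T$, every $\hat x$ as in the statement has $G(x,\hat x)\ge\norm x_p^p-\norm{x-\hat x}_p^p\ge\Delta$. In particular $\norm{x-\hat x}_p\le\norm x_p$, and so $\norm{\hat x}_p^p\le2^p\norm x_p^p\le\Lambda$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:single}]
Take $N=n$, $\kappa=k$ and $\beta=k/(2n)$. For large $C$, the assumption $n/k\ge(2/\eps)^C$ gives
\begin{equation}\label{eq:theta}
 \theta\le\sqrt{k/n},\qquad\text{and hence}\qquad a^2\theta^{1/6}\le(4/\eps)(\eps/2)^{C/12}\le2^{2-C/12}.
\end{equation}
Run a scheme with $t$ measurements on $x\sim\mathcal D_\beta$, and replace its output $\hat x$ by $0$ if $\norm{\hat x}_p^p>\Lambda$. On $\mathcal T$, the optimal error is at most $\tail(x)$. So $G(x,\hat x)\ge\Delta$ with probability at least $c_1/2$. Applying Lemma~\ref{l:progress} for each value of the seed, we get
\[
 c_1\Delta/2\le O\big(t/\ln(n/k)+a^2\theta^{1/6}\Delta\big).
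\]
For large $C$ the last term is absorbed by the left side. Thus $t=\Omega(\Delta\ln(n/k))=\Omega(\eps^{-p/2}k\log(n/k))$.
\end{proof}

\subsection{Removing the First Round}

We place the hard instance in a small random set of columns, so that the first round spends little on each of them. In these columns we also plant a few very large entries. They drown all first-round information, except about a small set of positions.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $L=\ln(n/k)$, and consider a two-round scheme with $t$ measurements. We may assume $t\le a^pkmL$. We will choose a large constant $C_2$, and then $C$ large in terms of $C_2$. Set
\[
 g=\lceil C_2a^{p+2}L\rceil,\quad k'=gk,\quad m'=\Big\lfloor\frac m{2g}\Big\rfloor,\quad N=nm',\quad\kappa=k'm',\quad\beta=\frac{k'}{2n}.
\]
The assumption on $m$ gives $m\ge2g$, and hence $km/4\le\kappa\le km/2$. Both $\theta$ and $a^2k'/n$ are $O(C_2\eps^{-4}Lk/n)$. For large $C$, the assumption on $n/k$ therefore gives~\eqref{eq:theta} and $k'/n\le1/(C_2a^2)$. Let $\Delta$, $\Lambda$ and $\mathcal T$ be as in Lemma~\ref{l:typical}.

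\emph{The input.} Choose a uniformly random set $J$ of $m'$ columns. Draw $x\in\R^N$ from $\mathcal D_\beta$, and split it into columns $(x^{(j)})_{j\in J}$. For each $j\in J$, form a \emph{mask} $M_j\subseteq[n]$ from $k'$ independent uniform samples. Let $\xi_j$ be standard Gaussian on $M_j$ and zero elsewhere. For a number $\mu$ to be chosen, put
\[
 A_j=x^{(j)}+\mu\xi_j\quad(j\in J),\qquad A_j=0\quad(j\notin J).
\]

\emph{Exposed positions.} Let $S_j$ be the first-round matrix for column $j$, and let $t_j$ be its number of rows. These depend only on the seed. Let $U_j$ be the set of $i\in[n]$ for which the $i$th column of $S_j$ is outside the span of the columns indexed by $M_j$. We bound its size by the usual backwards analysis of random sampling, as in~\cite{C98}. Among any $k'+1$ vectors in $\R^{t_j}$, at most $t_j$ lie outside the span of the others. By symmetry, the last of $k'+1$ uniform samples does so with probability at most $t_j/(k'+1)$. So the mean of $|U_j|$ over the mask is at most $nt_j/k'$.

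Put $R_j=M_j\cup U_j$, and let $R$ be the set of positions $(i,j)$ with $j\in J$ and $i\in R_j$. Let $\bar R$ consist of the other positions in the columns of $J$. Each column belongs to $J$ with probability $m'/m$, so
\[
 \frac{\E|R|}N\le\frac{k'}n+\frac t{mk'}\le\frac2{C_2a^2}.
\]
Given $J$, the set $R$ is independent of $x$. Therefore
\begin{equation}\label{eq:exposed}
 \E\norm{x_R}_p^p=O(\theta)\cdot\E|R|=O(\Delta/C_2).
\end{equation}

On $\mathcal T$, the spikes and masks occupy at most $2\kappa\le km$ positions, so $\omega\le\tail(x)$. The input is independent of the seed and equals $x$ on $\bar R$. Hence, for every $\mu$, the output $A'$ satisfies the following with probability at least $c_1/2$:
\begin{equation}\label{eq:event}
 \mathcal T\text{ holds},\qquad\text{and}\qquad\norm{x_{\bar R}-A'_{\bar R}}_p^p\le(1+\eps)\tail(x).
\end{equation}

\emph{Shifting the masks.} By the definition of $U_j$, there is a linear map $\Pi_j$ from $\R^n$ to the vectors supported on $M_j$ such that $S_j\Pi_jz=S_jz_{[n]\setminus R_j}$ for all $z$. We fix it using the pseudoinverse, so that it depends only on $S_j$ and $M_j$. Consider a second experiment, in which the scheme is run on
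\[
 \tilde A_j=x^{(j)}-\Pi_jx^{(j)}+\mu\xi_j\quad(j\in J),\qquad\tilde A_j=0\quad(j\notin J).
\]
Fix all the randomness other than the vectors $\xi_j$. Then $A$ and $\tilde A$ agree outside the masks. On the masks they are Gaussian with covariance $\mu^2I$, and with means that do not depend on $\mu$. So their total variation distance tends to $0$ as $\mu\to\infty$. The event~\eqref{eq:event} is determined by the fixed randomness and the input matrix. By bounded convergence, we can choose $\mu$ so that~\eqref{eq:event} has probability at least $c_1/4$ in the second experiment. We work in that experiment from now on.

\emph{The second round.} The first-round answers for $j\in J$ are
\[
 S_j\tilde A_j=S_j\big(x^{(j)}_{R_j}+\mu\xi_j\big),
\]
and they do not involve $x_{\bar R}$. Condition on the seed, $J$, the masks, the vectors $\xi_j$ and $x_R$. This fixes the second-round matrices, while $x_{\bar R}$ is still distributed according to $\mathcal D_\beta$. Since $\tilde A$ is an affine function of $x_{\bar R}$, the output is a function of $Sx_{\bar R}$ for a fixed matrix $S$ with at most $t$ rows. Let $y=A'_{\bar R}$ if $\norm{A'_{\bar R}}_p^p\le\Lambda$, and $y=0$ otherwise. Lemma~\ref{l:progress} applies to $x_{\bar R}$ and $y$.

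On the event~\eqref{eq:event}, apply Lemma~\ref{l:typical} to the vector that equals $x$ on $R$ and $A'$ on $\bar R$. It shows that $y=A'_{\bar R}$ and that $\norm{x_R}_p^p+G(x_{\bar R},y)\ge\Delta$. Taking expectations and using~\eqref{eq:exposed} and~\eqref{eq:theta},
\[
 c_1\Delta/4\le O\big(\Delta/C_2+t/L+a^2\theta^{1/6}\Delta\big).
\]
The implied constant does not depend on $C_2$ or $C$. Choosing $C_2$ and then $C$ large absorbs the first and last terms. We conclude that $t=\Omega(\Delta L)=\Omega(\eps^{-p/2}km\log(n/k))$.
\end{proof}

\section{Future Directions}

Our two-round bounds need not match when $\eps^{-p/2}k<\log m$, because the first round may then dominate the cost. That round estimates $\log m$ scales in every column, each with high probability. We do not know whether the resulting product of logarithms is necessary.

Theorem~\ref{th:lower} also leaves out small batches. For a single vector and a constant approximation factor, a second round reduces the dependence on $\log(n/k)$~\cite{KP19}. It would be interesting to know how quickly this advantage disappears as $m$ grows. More generally, one may ask whether $R+1$ rounds on a large batch are always worth the same as $R$ rounds on a single vector of dimension $nm$. Our results establish this for $R=1$, in the range of parameters described above.

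\begin{thebibliography}{NSWZ18}

\bibitem[AKKP18]{AKKP18}
A.~Andoni, L.~Kamma, R.~Krauthgamer and E.~Price.
Batch sparse recovery, or how to leverage the average sparsity. arXiv:1807.08478, 2018.

\bibitem[AKO11]{AKO11}
A.~Andoni, R.~Krauthgamer and K.~Onak.
Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.

\bibitem[CDD09]{CDD09}
A.~Cohen, W.~Dahmen and R.~DeVore.
Compressed sensing and best $k$-term approximation. \emph{J. Amer. Math. Soc.}, 22, 2009.

\bibitem[Cha98]{C98}
T.~M. Chan.
Backwards analysis of the Karger--Klein--Tarjan algorithm for minimum spanning trees. \emph{Inform. Process. Lett.}, 67, 1998.

\bibitem[CRT06]{CRT06}
E.~Cand\`es, J.~Romberg and T.~Tao.
Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59, 2006.

\bibitem[DIPW10]{DIPW10}
K.~Do~Ba, P.~Indyk, E.~Price and D.~P. Woodruff.
Lower bounds for sparse recovery. In \emph{SODA}, 2010.

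\bibitem[DJ94]{DJ94}
D.~L. Donoho and I.~M. Johnstone.
Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika}, 81, 1994.

\bibitem[GLPS12]{GLPS12}
A.~C. Gilbert, Y.~Li, E.~Porat and M.~J. Strauss.
Approximate sparse recovery: optimizing time and measurements. \emph{SIAM J. Comput.}, 41, 2012.

\bibitem[IPW11]{IPW11}
P.~Indyk, E.~Price and D.~P. Woodruff.
On the power of adaptivity in sparse recovery. In \emph{FOCS}, 2011.

\bibitem[JM14]{JM14}
A.~Javanmard and A.~Montanari.
Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.}, 15, 2014.

\bibitem[KP19]{KP19}
A.~Kamath and E.~Price.
Adaptive sparse recovery with limited adaptivity. In \emph{SODA}, 2019.

\bibitem[NS19]{NS19}
V.~Nakos and Z.~Song.
Stronger $\ell_2/\ell_2$ compressed sensing; without iterating. In \emph{STOC}, 2019. arXiv:1903.02742.

\bibitem[NSWZ18]{NSWZ18}
V.~Nakos, X.~Shi, D.~P. Woodruff and H.~Zhang.
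Improved algorithms for adaptive compressed sensing. In \emph{ICALP}, 2018. arXiv:1804.09673.

\bibitem[PW11]{PW11}
E.~Price and D.~P. Woodruff.
$(1+\epsilon)$-approximate sparse recovery. In \emph{FOCS}, 2011. arXiv:1110.4414.

\bibitem[PW13]{PW13}
E.~Price and D.~P. Woodruff.
Lower bounds for adaptive sparse recovery. In \emph{SODA}, 2013. arXiv:1205.3518.

\bibitem[PWu25]{PolW25}
Y.~Polyanskiy and Y.~Wu.
\emph{Information Theory: From Coding to Learning}. Cambridge University Press, 2025.

\bibitem[SvH04]{SvH04}
F.~W. Steutel and K.~van Harn.
\emph{Infinite Divisibility of Probability Distributions on the Real Line}. Marcel Dekker, 2004.

\bibitem[Zha11]{Z11}
T.~Zhang.
Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\end{thebibliography}

\end{document}
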